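# The Hu–Portaluri index theorem by variation of constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Portaluri proved that the parity of a path of operators $d/dt-S_\lambda(t)$ on the line equals a $\mathbb Z_2$-index of its stable and unstable subspaces. Each invariant is the sign change of the determinant of a path of matrices. We show that if the parity is computed using short rectangular pulses, the two matrix paths agree up to a factor close to the identity. This gives a short, self-contained proof of the theorem. The same computation handles compact parameter spaces and exponential dichotomies, and it reduces the accompanying bifurcation theorem to the Brouwer degree.

## 1. The theorem

Let $S:[0,1]\times\mathbb R\to\operatorname{Mat}(n,\mathbb R)$ be continuous, and consider
$$u'=S_\lambda(t)\,u. \tag{1}$$
The hypotheses of [HP] are the following.

* **(A1)** The limits $S_\lambda^\pm=\lim_{t\to\pm\infty}S_\lambda(t)$ exist uniformly in $\lambda$ and have no eigenvalues on the imaginary axis.
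* **(A2)** For $\lambda=0,1$, the only solution of (1) tending to $0$ at both ends is $u=0$.
* **(A3)** Counted with multiplicity, $S^-_\lambda$ has $k$ eigenvalues with positive real part, and $S_\lambda^+$ has $n-k$ with negative real part.

In [HP], $S$ is also assumed smooth. We do not need this.

Let $\gamma_\lambda(t)$ be the fundamental matrix of (1) with $\gamma_\lambda(0)=I$. It is continuous in $(\lambda,t)$. The unstable and stable subspaces are
$$E^u_\lambda=\{x:\gamma_\lambda(t)x\to0\text{ as }t\to-\infty\},\qquad E^s_\lambda=\{y:\gamma_\lambda(t)y\to0\text{ as }t\to+\infty\}.$$
Put $X=H^1(\mathbb R,\mathbb R^n)$ and $Y=L^2(\mathbb R,\mathbb R^n)$, and define
$$A_\lambda:X\to Y,\qquad A_\lambda u=u'-S_\lambda u .$$
By (A1), $S$ extends continuously to the compact set $[0,1]\times[-\infty,\infty]$. So $A_\lambda$ is bounded and norm-continuous in $\lambda$.

We now recall the two invariants. A family of finite-dimensional subspaces is *continuous* if its orthogonal projections are. It is then a vector bundle, and over $[0,1]$ it has a *frame*, that is, a basis depending continuously on $\lambda$. Changing frames multiplies the determinants below by continuous nonvanishing functions, so the choice of frames does not matter.

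**The $\mathbb Z_2$-index.** Take frames $y_1,\dots,y_{n-k}$ of $E^s$ and $x_1,\dots,x_k$ of $E^u$, and form the matrix
$$M(\lambda)=[\,y_1(\lambda)|\cdots|y_{n-k}(\lambda)|x_1(\lambda)|\cdots|x_k(\lambda)\,].$$
The index $\iota(E^s,E^u)\in\mathbb Z_2$ is defined by
$$(-1)^{\iota(E^s,E^u)}=\operatorname{sgn}\big(\det M(0)\det M(1)\big).$$

**The parity.** Call a finite-dimensional subspace $V\subset Y$ *transversal* if $\operatorname{Ran}A_\lambda+V=Y$ for all $\lambda$. Given such a $V$, put $F_\lambda=A_\lambda^{-1}V$, and let $\Pi$ be the orthogonal projection onto $V^\perp$. The operator $C_\lambda=\Pi A_\lambda:X\to V^\perp$ is onto, with right inverse
$$R_\lambda=C_\lambda^*(C_\lambda C_\lambda^*)^{-1}. \tag{2}$$
The orthogonal projection onto $F_\lambda=\ker C_\lambda$ is $I-R_\lambda C_\lambda$, so the family $F$ is continuous.

The restriction $A_\lambda:F_\lambda\to V$ has the same kernel as $A_\lambda$ and an isomorphic cokernel. Hence $A_\lambda$ is Fredholm of index $0$ exactly when $\dim F_\lambda=\dim V$. In that case let $D(\lambda)$ be the matrix of the restriction in a frame of $F$ and a basis of $V$. If $A_0$ and $A_1$ are invertible, the parity $\sigma(A)\in\mathbb Z_2$ is defined by
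$$(-1)^{\sigma(A)}=\operatorname{sgn}\big(\det D(0)\det D(1)\big).$$

This is the definition in [HP, §3]. There it is phrased as the first Stiefel–Whitney class of the bundle over the circle obtained by gluing $F$ to $[0,1]\times V$ by $A_0$ and $A_1$. That bundle is orientable exactly when the two gluing determinants have the same sign.

The choice of $V$ does not matter either. If $V\subset V'$, then $A_\lambda$ induces an isomorphism $F'_\lambda/F_\lambda\to V'/V$ for every $\lambda$. So $\det D'$ is $\det D$ times a continuous nonvanishing function. Any two transversal subspaces can be compared through their sum.

**Theorem 1** (Hu–Portaluri [HP, Theorem 1]). *Assume (A1)–(A3). Then both invariants are defined, and*
$$\sigma(A)=\iota(E^s,E^u).$$

## 2. Earlier proofs, and what is new

The parity is due to Fitzpatrick and Pejsachowicz [FP]. The Fredholm theory of a single operator $A_\lambda$ is classical; see Palmer [Pa] and Abbondandolo–Majer [AM1]. Pejsachowicz [Pe] computed the parity for closed paths. For paths with invertible ends I know of three proofs.

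1. **Hu and Portaluri [HP]** truncate $A_\lambda$ to $[-\tau,\tau]$, with boundary conditions depending on $\lambda$. Six lemmas, involving adjoints and Riesz projections, lead to the equality of the two parities for large $\tau$. They then rescale, deform to $\tau=0$, and compute the parity of $d/dt$ on varying domains. They quote the Fredholm property from [Pe] and the properties of $E^s,E^u$ from [AM1].

2. **Pötzsche and Skiba [PS, Theorem 3.6]** prove the analogous formula in spaces of bounded functions, for measurable coefficients with exponential dichotomies on the half-lines. They build on a Fredholm theory developed through the dual equation.

3. **Skiba, Strzelecki and Waterstraat [SSW, §3.3.2]** obtain Theorem 1 as an immediate consequence of an index theorem in relative $KO$-theory. They describe the proof of that theorem, in four main steps, as the longest part of their paper. Its preliminaries include the adjoint operators and a theorem from [PS, LPS] on choosing dichotomy projections continuously in $\lambda$.

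**What is new here is the proof.** We exhibit one explicit $n$-dimensional subspace $V$, transversal for all $\lambda$, for which
$$D(\lambda)=B_\lambda^{-1}M(\lambda),\qquad \|B_\lambda-I\|<1. \tag{3}$$
The theorem can then be read off from the definitions. There is no truncation, dual equation, homotopy or $K$-theory, and no property of the parity is used beyond its definition.

The Fredholm property and the continuity of $E^s$ and $E^u$ come out of the same computation. The only analytic input is a classical lemma about one equation on a half-line, with no parameter, and we prove it in §3. Thus §§3–4 contain the whole proof and use nothing from the papers above.

The idea is as follows. A forcing term $v\,\delta_0$, with $\delta_0$ the Dirac mass, makes a solution jump by $v$ at $t=0$. A decaying solution must jump from some $x\in E^u_\lambda$ to some $y\in E^s_\lambda$. On such solutions, $A_\lambda$ is therefore the map $(x,y)\mapsto y-x$. A short pulse lies in $L^2$ and does the same job.

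The ingredients have precedents. Jumps of this kind underlie the Evans function [AGJ] and Lin's method [Li]. The map $y-x$ appears at the end of the proof in [HP]. Abbondandolo and Majer use forcing terms of small support to study the range of a single operator (see [AM1, AM2]). The step taken here is to use the pulses themselves as the transversal subspace for the whole family.

## 3. One equation on a half-line

Solutions are understood to be locally absolutely continuous. In this section $\lambda$ is fixed and omitted. The proof is the usual Lyapunov–Perron argument; compare [Co].

**Lemma 2.**

(a) *For each $f\in Y$, the equation $u'-Su=f$ has solutions $u_-$ and $u_+$ on $\mathbb R$ with $u_\pm\in H^1(\mathbb R_\pm)$.*

(b) *$\gamma x\in H^1(\mathbb R_-)$ if and only if $x\in E^u$, and $\gamma y\in H^1(\mathbb R_+)$ if and only if $y\in E^s$.*

(c) *$\dim E^u=k$ and $\dim E^s=n-k$.*

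*Proof.* By time reversal it suffices to treat $\mathbb R_+$. Let $P$ be the spectral projection of $S^+$ for the eigenvalues with negative real part. It has rank $n-k$. The function
$$G(t)=e^{tS^+}P\quad(t\ge0),\qquad G(t)=-e^{tS^+}(I-P)\quad(t<0)$$
decays exponentially at both ends. For $p\in\{2,\infty\}$ and $T\geq0$, consider the map
$$W^{1,p}(T,\infty)\to L^p(T,\infty)\times\operatorname{Ran}P,\qquad u\mapsto\big(u'-S^+u,\;Pu(T)\big). \tag{4}$$
It is injective, because bounded solutions of $u'=S^+u$ take values in $\operatorname{Ran}P$. It is onto, because $(f,\xi)$ is the image of
$$u(t)=e^{(t-T)S^+}\xi+\int_T^\infty G(t-s)f(s)\,ds .$$
Here $u\in L^p$ by Young's inequality, and $u'=S^+u+f\in L^p$.

By translation invariance, the norm of the inverse of (4) does not depend on $T$. Also $\sup_{t\ge T}\|S(t)-S^+\|\to0$ as $T\to\infty$. So for large $T$, and both values of $p$, the map (4) remains an isomorphism when $u'-S^+u$ is replaced by $u'-Su$.

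Solutions on $[T,\infty)$ extend uniquely to $\mathbb R$ and are $H^1$ on bounded intervals. Surjectivity for $p=2$ therefore gives (a). Taking $f=0$ shows that the two outer spaces of solutions of (1) in the chain
$$\{u\in H^1(\mathbb R_+)\}\subset\{u:\ u(t)\to0\text{ as }t\to+\infty\}\subset\{u\in W^{1,\infty}(\mathbb R_+)\}$$
both have dimension $n-k$. So all three coincide, which gives (b) and (c). ∎

## 4. Proof of Theorem 1

As $t\to0$, $\gamma_\lambda(t)\to I$ uniformly in $\lambda$. Fix $\delta>0$ so small that
$$B_\lambda=\frac1\delta\int_0^\delta\gamma_\lambda(s)^{-1}\,ds$$
satisfies $\|B_\lambda-I\|<1$ for all $\lambda$. Then $\det B_\lambda>0$. Put
$$\varphi=\delta^{-1}\mathbf 1_{[0,\delta]},\qquad V=\{\varphi v: v\in\mathbb R^n\}\subset Y.$$

**Step 1. The space $F_\lambda=A_\lambda^{-1}V$.** By variation of constants, the solutions of $u'-S_\lambda u=\varphi v$ are
$$u(t)=\gamma_\lambda(t)\Big(x+\int_0^t\varphi(s)\gamma_\lambda(s)^{-1}v\,ds\Big),\qquad x\in\mathbb R^n.$$
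Such a solution equals $\gamma_\lambda x$ for $t\le0$ and $\gamma_\lambda y$ for $t\ge\delta$, where $y=x+B_\lambda v$. Since $B_\lambda$ is invertible, each pair $(x,y)\in\mathbb R^{2n}$ arises from exactly one pair $(x,v)$. Call the corresponding solution $w=w_\lambda(x,y)$. It is linear in $(x,y)$ and satisfies
$$w'-S_\lambda w=\varphi\,B_\lambda^{-1}(y-x). \tag{5}$$
By Lemma 2(b), $w\in X$ exactly when $x\in E^u_\lambda$ and $y\in E^s_\lambda$. Thus
$$w_\lambda:E^u_\lambda\times E^s_\lambda\to F_\lambda$$
is an isomorphism.

**Step 2. $V$ is transversal.** Given $f\in Y$, take $u_\pm$ from Lemma 2(a). Their difference solves (1), so $u_+-u_-=\gamma_\lambda y$ for some $y\in\mathbb R^n$. The function $u=u_-+w_\lambda(0,y)$ equals $u_-$ for $t\le0$ and $u_+$ for $t\ge\delta$. Hence $u\in X$, and $A_\lambda u\in f+V$ by (5).

**Step 3. Continuity.** By Step 2 and (2), the family $F$ is continuous. The inverse of $w_\lambda$ is the restriction to $F_\lambda$ of
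$$J_\lambda:X\to\mathbb R^{2n},\qquad J_\lambda u=\big(u(0),\,\gamma_\lambda(\delta)^{-1}u(\delta)\big),$$
which is norm-continuous in $\lambda$. So $J$ carries frames of $F$ to frames of $E^u\times E^s$. The latter family is therefore continuous, and $w$ is a bundle isomorphism. The families $E^u$ and $E^s$ are continuous too, since their orthogonal projections are the diagonal blocks of the projection onto $E^u\times E^s$.

**Step 4. The determinant.** By Step 1 and Lemma 2(c), $\dim F_\lambda=n=\dim V$. So $A_\lambda$ is Fredholm of index $0$. By (A2), $A_0$ and $A_1$ are injective, hence invertible.

Give $V$ the basis $\varphi e_1,\dots,\varphi e_n$, and give $F$ the frame
$$w_\lambda(0,y_1),\ \dots,\ w_\lambda(0,y_{n-k}),\ w_\lambda(-x_1,0),\ \dots,\ w_\lambda(-x_k,0).$$
Then (5) says precisely that $D(\lambda)=B_\lambda^{-1}M(\lambda)$, which is (3). Since $\det B_\lambda>0$, the determinants of $D(\lambda)$ and $M(\lambda)$ have the same sign for every $\lambda$. In particular $M(0)$ and $M(1)$ are invertible, and $\sigma(A)=\iota(E^s,E^u)$. ∎

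## 5. Two complements

Nothing in this section is needed for Theorem 1.

### 5.1 Families and exponential dichotomies

The same computation gives an index formula in settings of the kind studied in [PS] and [SSW].

Equation (1) has an *exponential dichotomy* on a half-line if there are a projection $P$ and constants $K,\alpha>0$ such that
$$G(t,s)=\begin{cases}\gamma(t)P\gamma(s)^{-1},&t\ge s,\\ -\gamma(t)(I-P)\gamma(s)^{-1},&t<s\end{cases}$$
satisfies $\|G(t,s)\|\le Ke^{-\alpha|t-s|}$ for all $t,s$ in that half-line. Below, $P$, $K$ and $\alpha$ may depend on $\lambda$ in an arbitrary way.

**Proposition 3.** *Let $\Lambda$ be a compact Hausdorff space, and let $\lambda\mapsto S_\lambda\in L^\infty(\mathbb R,\operatorname{Mat}(n,\mathbb R))$ be norm-continuous on $\Lambda$. Suppose that each equation (1) has an exponential dichotomy on each half-line. Let $1\le p\le\infty$, $X=W^{1,p}$ and $Y=L^p$.*

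*Then each $A_\lambda:X\to Y$ is Fredholm, and $E^u$ and $E^s$ are vector bundles. Moreover, there is a transversal $V$ for which the bundle map $A:F\to\Lambda\times V$ is isomorphic to*
$$d:E^u\oplus E^s\to\Lambda\times\mathbb R^n,\qquad d(x,y)=y-x.$$

If $A_\lambda$ is invertible on a closed set $\Lambda_0\subset\Lambda$, the index bundle is by definition the class of $A:F\to\Lambda\times V$. Hence
$$\operatorname{ind}A=[E^u\oplus E^s,\ \Lambda\times\mathbb R^n,\ d\,]\in KO(\Lambda,\Lambda_0).$$

*Proof.* We first check Lemma 2(a) and (b) with $W^{1,p}$ in place of $H^1$. For (a), take $u_\pm(t)=\int_{\mathbb R_\pm}G(t,s)f(s)\,ds$ on $\mathbb R_\pm$, apply Young's inequality, and extend these solutions to $\mathbb R$.

For (b) on $\mathbb R_+$, note that for $t>0$,
$$|\gamma(t)Py|=|G(t,0)y|\le Ke^{-\alpha t}|y|,\qquad |(I-P)y|=|G(0,t)\gamma(t)y|\le Ke^{-\alpha t}|\gamma(t)y|.$$
So every solution of (1) either decays or grows exponentially, which gives (b). The case of $\mathbb R_-$ is symmetric.

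By Gronwall's inequality, $\gamma_\lambda(t)$ is still jointly continuous. Steps 1–3 now apply, with local frames and the following substitute for (2). The map $C_\lambda:X\to Y/V$ induced by $A_\lambda$ has finite-dimensional kernel by Step 1 and is onto by Step 2. So $A_\lambda$ is Fredholm, and each $C_\mu$ has a bounded right inverse $R$. For $\lambda$ near $\mu$, the operator $I-R(C_\lambda R)^{-1}C_\lambda$ is a projection onto $F_\lambda$ that depends continuously on $\lambda$. Hence $F$ is a vector bundle.

By (5), the required isomorphism is $J_\lambda$ on the source and $\varphi v\mapsto B_\lambda v$ on the target. ∎

### 5.2 Bifurcation

Let $z_\lambda$, $\lambda\in[0,1]$, be solutions of
$$z'=g(\lambda,t,z),\qquad \lim_{t\to\pm\infty}z(t)=z_\pm, \tag{6}$$
where $D_zg$ is bounded. Put $S_\lambda(t)=D_zg(\lambda,t,z_\lambda(t))$, and return to $X=H^1$ and $Y=L^2$. For $u\in X$, the function $z_\lambda+u$ solves (6) exactly when $A_\lambda u=N_\lambda(u)$, where
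$$N_\lambda(u)=g(\lambda,\cdot,z_\lambda+u)-g(\lambda,\cdot,z_\lambda)-S_\lambda u.$$

Hu and Portaluri deduce their Theorem 2 from Theorem 1 and the Pejsachowicz–Rabier degree for $C^1$ Fredholm maps [PR]. This tacitly requires some regularity of $N$. We assume the following.

* **(N)** The map $N:[0,1]\times X\to Y$ is continuous, and the Lipschitz constant of $N_\lambda$ on the ball $\|u\|\le r$ tends to $0$ as $r\to0$, uniformly in $\lambda$.

This holds whenever $(\lambda,u)\mapsto A_\lambda u-N_\lambda(u)$ is $C^1$, because then $D_uN_\lambda(0)=0$ and $[0,1]$ is compact. It also holds if $g$ and $(\lambda,t)\mapsto z_\lambda(t)$ are continuous and $D_zg$ is uniformly continuous in $z$, uniformly in $(\lambda,t)$. That case follows from the mean value inequality, the bound $\|u\|_\infty\le\|u\|_{H^1}$ and dominated convergence.

**Theorem 4** (compare [HP, Theorem 2]). *Assume (A1)–(A3), (N) and $\iota(E^s,E^u)=1$. Then for every sufficiently small $\varepsilon>0$, problem (6) has a solution $(\lambda,z)$ with $\|z-z_\lambda\|_{H^1}=\varepsilon$.*

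*Proof.* We use a standard Lyapunov–Schmidt reduction. Take $V\cong\mathbb R^n$ from §4, and $\Pi$ and $R_\lambda$ as in (2). Let $\Phi_\lambda:\mathbb R^n\to F_\lambda$ be the isometry given by an orthonormal frame, and let $D(\lambda)$ be the matrix of $A_\lambda\Phi_\lambda$. By Theorem 1, $\det D(0)\det D(1)<0$.

By (N), for small $r$ and $|\xi|\le r$, the map
$$u\mapsto\Phi_\lambda\xi+R_\lambda\Pi N_\lambda(u)$$
is a $\tfrac12$-contraction of the ball $\|u\|\le2r$ into itself. Its fixed point $u=u(\lambda,\xi)$ is continuous in $(\lambda,\xi)$. It satisfies $\|u\|\le2|\xi|$, and hence $u=\Phi_\lambda\xi+o(|\xi|)$. Also $\|u\|\ge|\xi|$, because $\operatorname{Ran}R_\lambda\perp F_\lambda$.

Applying $\Pi A_\lambda$ to the fixed point equation shows that
$$b(\lambda,\xi):=A_\lambda u-N_\lambda(u)$$
lies in $V\cong\mathbb R^n$. Moreover $b(\lambda,\xi)=D(\lambda)\xi+o(|\xi|)$. Shrink $r$ so that $b(0,\cdot)$ and $b(1,\cdot)$ vanish only at $\xi=0$.

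For $0<\varepsilon<r$, let
$$\Omega=\{(\lambda,\xi):|\xi|<r,\ \|u(\lambda,\xi)\|<\varepsilon\}.$$
This set is bounded and relatively open in $[0,1]\times\mathbb R^n$, and it contains $[0,1]\times\{0\}$. On its closure $|\xi|\le\varepsilon<r$, so on its relative boundary $\|u\|=\varepsilon$.

Suppose $b$ had no zero on that boundary. By homotopy invariance [Ll, Ch. 2], the Brouwer degree of $b(\lambda,\cdot)$ on the slice $\Omega_\lambda$ would be independent of $\lambda$. But at $\lambda=0,1$ this degree is $\operatorname{sgn}\det D(\lambda)$, and the two signs differ. So $b$ has a zero on the boundary, and $z=z_\lambda+u$ is the required solution. ∎

**Remark.** Some condition like (N) is needed. Boundedness of $g$ and $D_zg$, which is what [HP] states, does not suffice, as the following example with $z_\pm=z_\lambda=0$ shows.

Let $n=2$ and $H=\operatorname{diag}(1,-1)$, and let $O_\lambda$ be the rotation by $\pi\lambda$. Let $a(t)$ be smooth, equal to $0$ near $t=0$ and to $1$ for $|t|\ge1$. Put
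$$S_\lambda(t)=a(t)H\quad(t\le0),\qquad S_\lambda(t)=a(t)\,O_\lambda HO_\lambda^{-1}\quad(t\ge0).$$
Then $E^u_\lambda=\mathbb Re_1$ and $E^s_\lambda=\mathbb RO_\lambda e_2$, so $\det M(\lambda)=-\cos\pi\lambda$. Thus (A1)–(A3) hold and $\iota=1$.

Now let $g=\chi(e^{t^2}z)\,S_\lambda(t)z$, where $\chi$ is smooth, compactly supported and equal to $1$ near $0$. Both $g$ and $D_zg$ are bounded, and $|g|\le C|z|$. A nonzero solution therefore satisfies $|z(t)|\ge|z(0)|e^{-Ct}>0$ for $t\ge0$. For large $t$ it follows that $\chi(e^{t^2}z(t))=0$, so $z$ is eventually a nonzero constant. Hence (6) has only the zero solution.
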